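\documentclass[aps,prl,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Bound-state phase diagram of three two-component particles
for arbitrary angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two identical particles of mass $m$ and a particle of mass $m_1$ with zero-range
interactions are considered just below the Efimov mass ratio, where the
Hamiltonian depends on a three-body parameter $b$. The number of bound states in
the $m/m_1$--$b$ plane has so far been found numerically, for angular momenta
$L\le5$. For negative scattering length this diagram is determined exactly for
every $L\ge1$. There is at most one level, and the critical line is given by gamma
functions and a single integral. For positive scattering length every level is
proved to lie within $1/[(L+1)(L+3)]$ dimer binding energies of the corresponding
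level of one ordinary differential equation, whatever the value of $b$. An explicit
quantization rule follows, which holds up to the threshold with an error $O(1/L)$
and gives the second diagram at large $L$.
\end{abstract}

\maketitle

Ultra-cold mixtures of atoms with unequal masses give access to a three-body
system with very few parameters. It consists of two identical particles of mass
$m$, which do not interact with each other, and a particle of mass $m_1$, which
interacts with both through a zero-range potential of scattering length $a$.
Binding occurs in the sectors of angular momentum $L$ and parity $(-1)^L$, with
$L$ odd for fermions and even for bosons. This Letter treats all such sectors with
$L\ge1$, including the principal one, $L^P=1^-$.

Above a critical mass ratio $\mu_c(L)$ the spectrum is the one found by
Efimov~\cite{Efimov73}. Below it, the recombination problem was solved at zero
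energy in~\cite{Petrov03}, and a finite set of trimers was found for $a>0$
in~\cite{KM07,KM07a}. These works use the most regular behaviour of the wave
function at the triple-collision point. Other behaviours are admissible in an
interval $\mu_r(L)<m/m_1\le\mu_c(L)$, whose ends are $8.619$ and $13.607$ for
$L=1$~\cite{Nishida08,Safavi13,Correggi15,MO17}. Kartavtsev and Malykh labelled
them by a length $b$. Solving truncated systems of hyper-radial equations (HREs),
they calculated the levels and the domains of the $m/m_1$--$b$ plane with a given
number of bound states, first for $L=1$~\cite{KM16} and then for
$L\le5$~\cite{KM19}.

At finite $a$, the dependence on $b$ is still known only from numerical work and
from a Coulomb model with a fitted constant. The rigorous spectral results
of~\cite{Becker18,KM22} concern $b=0$. The more recent
treatment~\cite{Pricoupenko24} expresses the spectrum through a universal
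coefficient that is known analytically only for $|a|=\infty$. Here three results
are proved for the untruncated problem. The first is the exact phase diagram for
$a<0$. The second is a two-sided bound on all levels for $a>0$. The third is the
large-$L$ form of the spectrum and phase diagram for $a>0$. The proofs are completed
in the Supplemental Material.

The units are $\hbar=|a|=2m/(1+m/m_1)=1$, so the dimer energy is $-1$ for $a>0$.
Levels are counted at a fixed projection of the angular momentum. Let
$\sin\omega=1/(1+m_1/m)$, and let $\varphi(\alpha)$ be the solution of
$\varphi''=[z+L(L+1)/\sin^2\alpha]\varphi$ that vanishes at $\alpha=0$. At
hyper-radius $\rho$ the interacting hyper-angular eigenvalues $-z$ satisfy
$G(z)=\rho/a$, where~\cite{KM07a,KM19}
\begin{equation}
G=G_L-X,\qquad G_L(z)=\frac{\varphi'(\pi/2)}{\varphi(\pi/2)},\qquad
X(z)=\frac{2\varphi(\omega)}{\varphi(\pi/2)\sin2\omega}.
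\label{G}
\end{equation}
This function is elementary. For $L=1$,
\begin{equation}
G(\sigma^2)=\frac{1+\sigma^2}{\sigma}\tanh\frac{\pi\sigma}{2}
-\frac{1}{\cosh(\pi\sigma/2)}\left(\frac{2\cosh\omega\sigma}{\sin2\omega}
-\frac{\sinh\omega\sigma}{\sigma\sin^2\omega}\right).
\label{G1}
\end{equation}
Write the lowest eigenvalue as $-z(\rho)=\gamma^2+q\rho+O(\rho^2)$ and denote its
normalised eigenfunction by $\Phi(\rho)$. The sign of $q$ is opposite to that of
$a$. The interval $\mu_r<m/m_1\le\mu_c$ corresponds to $1>\gamma\ge0$, which is
assumed from now on.

Put $t=\log\rho$ and let a dot denote $d/dt$. Write the wave function as
$\Psi=\rho^{-2}u$ with $u=F\Phi+\chi$, where $\chi$ is orthogonal to $\Phi$ on each
hyper-sphere and so contains all the upper channels. The Hamiltonian $H_b$
of~\cite{KM16,KM19} is defined by the conditions $\chi\to0$ and
\begin{equation}
F\propto F_--\beta\rho^\gamma+o(\rho^\gamma),\qquad
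F_-=\rho^{-\gamma}\left(1+\frac{q\rho}{1-2\gamma}\right),\qquad
\beta=\frac{\operatorname{sgn}b}{|b|^{2\gamma}}
\label{bc}
\end{equation}
as $\rho\to0$. For $\gamma=1/2$ one takes $F_-=\rho^{-1/2}(1+q\rho\log\rho)$ and
$\beta=1/b$. For $\gamma=0$ one takes $F_-=-\log\rho$ and $\beta=-\log b$. The
regular condition $F\propto\rho^\gamma$ is labelled by $b=0$ or $\beta=-\infty$.

Consider first $a<0$, and define
\begin{equation}
r(s)=\frac{\gamma^2-s^2}{G(-s^2)},\qquad
\lambda(s)=\frac{\pi}{2}\int_{-\infty}^{\infty}
\frac{\log r(s+i\sigma)}{\cosh^2\pi\sigma}\,d\sigma .
\label{rl}
\end{equation}
\emph{For every $L\ge1$ the negative spectrum of $H_b$ consists of exactly one
level if $\beta>\beta_c$, and is empty otherwise. For $\gamma\ne0,1/2$ the critical
value is}
\begin{equation}
\beta_c=q\,\frac{\Gamma(1-2\gamma)}{\Gamma(1+2\gamma)}\,
\exp\left[\int_{-\infty}^{\infty}
\frac{\sin2\pi\gamma}{\cosh2\pi\sigma-\cos2\pi\gamma}\,
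\log\frac{G(\sigma^2)}{\sigma^2+\gamma^2}\,d\sigma\right].
\label{betac}
\end{equation}
\emph{In the two remaining cases, with $\gamma_C$ denoting Euler's constant,}
\begin{equation}
\beta_c=2\gamma_C+\lambda(1/2)\quad(\gamma=0),\qquad
\beta_c=q\,[1-2\gamma_C-\lambda(0)]\quad(\gamma=1/2).
\label{betas}
\end{equation}
Let $b_c$ correspond to $\beta_c$. For $\gamma<1/2$ the level exists if and only if
$0<b<b_c$. For $\gamma>1/2$ one has $b_c<0$, and the level is absent if and only if
$b_c\le b\le0$.

The result rests on an explicit square-integrable state of zero energy,
\begin{equation}
u_*\propto\int_{\operatorname{Re}s=-3/2}\frac{ds}{2\pi i}\,
\Gamma(\gamma-s)\Gamma(-\gamma-s)\,U(s)\,\rho^s S(-s^2),\qquad
U(s)=\exp\int_0^{s+1/2}\!\lambda(s')\,ds'.
\label{ustar}
\end{equation}
Here $S(z)$ is the hyper-angular solution built from $\varphi$. The two-body
condition holds because $U(s)=r(s)U(s-1)$, and the poles at $s=\pm\gamma$ determine
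$\beta_c$. For $b\ne0$ any state of finite energy can be written as $v+cu_*$, with
$v$ regular at the triple-collision point. Its energy is the non-negative energy of
$v$ plus a positive multiple of $(\beta_c-\beta)|c|^2$, which gives the number of
levels.

The same decomposition gives the point at which all the energy curves for $a<0$
meet. \emph{For any fixed $b\ne0$,}
\begin{equation}
E\to-q/G(0)\qquad\text{as }m/m_1\to\mu_r+0 .
\label{Er}
\end{equation}

These formulas can be compared by hand with the published numbers for $L=1$. At
$\mu_c$, Eq.~(\ref{G1}) gives $\log r(s)=\log2.34254-0.0729s^2-0.0047s^4-\dots$.
The integral for $\lambda(1/2)$ turns $s^2$ into $1/6$ and $s^4$ into $-1/30$.
Keeping these terms, one estimates $b_c\approx0.1362$, and the value
in~\cite{KM16} is $0.13620$. At $\mu_r$ one has $q=2.09190$~\cite{KM19} and
$G(0)=\pi/2-2/\sin2\omega+\omega/\sin^2\omega=0.44060$, so the limit~(\ref{Er}) is
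$-4.748$. This corrects the value $-4.7147$ given in~\cite{KM16} for $a<0$. It is
close to the value $-4.7477$ given there for $a>0$, and the Coulomb model predicts
that the two limits are equal.

For $a>0$, compare $H_b$ with the single-channel operator
\begin{equation}
h_bF=-\rho^{-2}\big[\ddot F+z(\rho)F\big]
\label{h}
\end{equation}
in $L^2(\rho^2dt)$, subject to the same condition~(\ref{bc}). Let $N(A,E)$ be the
number of levels of $A$ below $E$. \emph{For every $L\ge1$, every $b$, and every
$E\le-1$,}
\begin{equation}
N(h_b+D,E)\le N(H_b,E)\le N(h_b-D,E),
\label{sandwich}
\end{equation}
\emph{where $D$ is either of the potentials}
\begin{equation}
D_1=\frac{1}{(L+1)(L+3)},\qquad D_2=\frac{2}{(L+2)^2+\rho^2}.
\label{D}
\end{equation}
Let $E_n$ and $e_n$ be the $n$th levels of $H_b$ and $h_b$, with a missing level
set equal to $-1$. The choice $D_1$ gives
\begin{equation}
|E_n-e_n|\le\frac{1}{(L+1)(L+3)} .
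\label{levels}
\end{equation}
This bound does not depend on $n$, $b$, or $m/m_1$, although the energy itself can
be arbitrarily large. The choice $D_2$ controls the number of levels at the
threshold.

At large $L$ both sides of~(\ref{sandwich}) can be evaluated. Let $\ell=L+1/2$ and
let $\Omega\approx0.567143$ be the root of $\Omega=e^{-\Omega}$. Define $Z(\xi)$
parametrically for $k\ge1$, and then $I(E)$, by
\begin{equation}
Z=k^2-1,\qquad \xi=k-e^{-\Omega(k-1)},\qquad
I(E)=\frac1\pi\int_0^{\xi_E}\sqrt{Z(\xi)+E\xi^2}\,\frac{d\xi}{\xi},
\label{Z}
\end{equation}
where $\xi_E$ is the positive zero of the radicand. The parameter $b$ enters
through a phase $\delta\in[0,\pi)$, which is zero for $b=0$ and is otherwise given
by
\begin{equation}
\pi\cot\delta=
\begin{cases}
\pi\cot2\pi\gamma-\Gamma(2\gamma)\Gamma(1+2\gamma)\,\beta\,|q|^{-2\gamma},
&\gamma\ne0,1/2,\\
\log|q|+2\gamma_C-\beta,&\gamma=0,\\
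\log|q|+2\gamma_C-1-\beta/|q|,&\gamma=1/2 .
\end{cases}
\label{delta}
\end{equation}
\emph{Fix $\gamma\in[0,1)$, which determines $m/m_1$ for each $L$, and fix
$E_{\min}<-1$. There is a constant $C$ such that for all sufficiently large $L$,
all $b$, and $E_{\min}\le E\le-1$,}
\begin{equation}
\left\lfloor\nu-\frac CL\right\rfloor\le N(H_b,E)\le
\left\lfloor\nu+\frac CL\right\rfloor,\qquad
\nu=\ell I(E)+\frac12-\gamma+\frac{\delta}{\pi}.
\label{rule}
\end{equation}
The value $I(-1)\approx1.099839$ was calculated in~\cite{KM07a}. Thus the total
number of trimers is the integer part of $I(-1)\ell+1/2-\gamma+\delta/\pi$, unless
this quantity is within $C/L$ of an integer. The critical lines for $a>0$ lie where
it is an integer, to the same accuracy. As a check, take the critical parameters
$b=0.0517$, $0.0416$, $0.0547$, $0.0897$, $0.177$ and the values of $|q|$ listed
in~\cite{KM19} for $\gamma=0$ and $L=1,\dots,5$. They give $\nu=2.74$, $3.83$,
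$4.87$, $5.90$, $6.92$, each within $0.5/\ell$ of an integer.

The lowest levels are of order $-L^2$ and need a separate statement. Let $E_n^C$
be the levels of the Coulomb problem obtained from~(\ref{h}) by replacing
$-z(\rho)$ with $\gamma^2+q\rho$. \emph{For fixed $\gamma$, $\delta$, and $n$,}
\begin{equation}
E_n=E_n^C+\epsilon+O(L^{-2}),\qquad
\epsilon=-\frac{1+\Omega+\Omega^2}{(1+\Omega)^3}\approx-0.4907 .
\label{coulomb}
\end{equation}
The model of~\cite{KM16}, in which $\epsilon\approx-0.5$ was estimated, is
therefore asymptotically exact for these levels.

Several of the methods used here have a history. The zero-energy three-body
problem has been solved analytically for regular fermionic
scattering~\cite{Petrov03} and in the Efimov
regime~\cite{Macek05,Gogolin08,Mora11,Helfrich10,Castin11}, and the reduction to a
first-order difference equation comes from that literature. Integrals of the
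type~(\ref{rl}) are a standard way to solve such equations~\cite{Ruijsenaars97}.
The new points are the critical value for real $\gamma$, the proof that it is the
only boundary at finite $\beta$, and the limit~(\ref{Er}). In the notation
of~\cite{Pricoupenko24}, $\beta_c$ is the constant $B$ in the threshold law
$r_{\ell,s,\tau}\sim B|\tau|^{2s}$, for which no formula is given there.

The single-channel equation has long been known to bound the ground state from
below~\cite{Brattsev65}, and this fact was used in~\cite{KM22}. That argument does
not give level-by-level bounds for the excited states. A rigorous Born--Oppenheimer
analysis with contact interactions exists in one dimension~\cite{Cacciapuoti25}.
The limiting potential~(\ref{Z}), a quantization rule, and the leading Coulomb form
of the deep levels were obtained for $b=0$ in~\cite{KM07a}, by a quasi-classical
treatment of one HRE without error estimates. Equations~(\ref{rule})
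and~(\ref{coulomb}) hold for the full Hamiltonian and include $b$.

Some questions remain open. No closed form is obtained here for the critical line
at $a>0$ and small $L$, where only the bounds~(\ref{sandwich}) apply. The constant
$C$ in~(\ref{rule}) has not been evaluated and is not claimed to be uniform in
$\gamma$. It would also be natural to continue~(\ref{ustar}) to $a>0$ and find the
dependence of the recombination rate on $b$.

\clearpage

\section*{Supplemental Material: Bound-state phase diagram of three two-component
particles for arbitrary angular momentum}

\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\subsection*{Hyper-angular problem}

Throughout, $p=L+2$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer
to the hyper-sphere, so the squared three-body norm is $\int\rho^2\|u\|^2dt$.

In the given sector the free operator $\Lambda=-\Delta_{S^5}+4$ has eigenvalues
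$p_j^2$, where $p_j=L+2j\ge p$. Let $\Lambda_\rho$ be the same operator with the
contact condition. The Schr\"odinger equation reads
$-\ddot u+\Lambda_\rho u=E\rho^2u$. Let the Jacobi vectors have lengths
$x=\rho\cos\alpha$ and $y=\rho\sin\alpha$, and let $\mathcal P$ exchange the
identical particles. Put
\[
S(z)=\mathrm{const}\,\big[1+(-1)^L\mathcal P\big]
\frac{\varphi(\alpha)\,Y_{LM}(\hat{\mathbf y})}{\varphi(\pi/2)\sin2\alpha}.
\]
Away from the contacts $(\Lambda+z)S=0$. Near a contact,
$S\sin2\alpha\propto1+G(z)(\alpha-\pi/2)+\dots$. A superposition
$\int c(z)S(z)dz$ therefore satisfies the contact condition when
\begin{equation}
\int c(z)\,[G(z)-\rho/a]\,dz=0 .
\label{contact}
\end{equation}

The singular part of $S(z)$ does not depend on $z$, so $S(z)=(\Lambda+z)^{-1}d$
with a fixed source $d$ supported on the contacts. Let $d_j$ be the norm of its
component in the $j$th eigenspace. Green's formula gives, for a suitable value of
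the constant in $S$,
\begin{equation}
\langle S(\bar z),S(z')\rangle=\frac{G(z)-G(z')}{z-z'}
=\sum_{j\ge1}\frac{d_j^2}{(z+p_j^2)(z'+p_j^2)} .
\label{green}
\end{equation}
The first term of $G$ is~\cite{KM19}
\begin{equation}
G_L(-s^2)=2\,\frac{\Gamma\big(\frac{L+2+s}{2}\big)\Gamma\big(\frac{L+2-s}{2}\big)}
{\Gamma\big(\frac{L+1+s}{2}\big)\Gamma\big(\frac{L+1-s}{2}\big)},
\qquad\text{whence}\qquad G_LG_{L+1}=z+(L+1)^2 .
\label{GL}
\end{equation}
On $z>-p^2$ the function $G$ increases from $-\infty$ to $+\infty$. This defines
$z(\rho)$, and $\Phi=S/\|S\|$ at $z=z(\rho)$. In particular,
$|q|=1/G'(-\gamma^2)$ and $\langle\Phi,\dot\Phi\rangle=0$. Since $\Lambda_\rho$ is
a singular rank-one perturbation of $\Lambda$~\cite{AK}, it has at most one
eigenvalue below $p^2$. Its quadratic form thus satisfies
\begin{equation}
\Lambda_\rho[\chi]\ge p^2\|\chi\|^2\qquad(\chi\perp\Phi).
\label{gap}
\end{equation}

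\subsection*{Inequalities for positive scattering length}

Let $z>-1$, $w=\varphi'/\varphi$, and $V=z+L(L+1)/\sin^2\alpha$, so that
$w'=V-w^2$. For small $\alpha$ one has $w>\sqrt V$. At a first point of equality in
$(0,\pi/2)$ one would have $w'=0>(\sqrt V)'$, which is impossible. Hence
$w\ge\sqrt V$ and $w$ decreases. It follows that
\begin{equation}
G_L^2\ge z+L(L+1),\qquad
0<X\le\frac{2}{\sin2\omega}\,e^{-(\pi/2-\omega)G_L}.
\label{ric}
\end{equation}

By Sturm comparison $w$ increases with $z$ and with $L$. The ratio
$\varphi(\alpha)/\varphi(\pi/2)=\exp(-\int_\alpha^{\pi/2}w)$ therefore decreases
with both. This gives $X'\le0$ and $G_L\le G_{L+1}$. It also gives
$G_L'\ge G_{L+1}'$, because $G_L'=\int_0^{\pi/2}\varphi^2d\alpha/\varphi^2(\pi/2)$.
Now~(\ref{GL}) implies $G_L^2\le z+(L+1)^2$ and $G_{L+1}^2\le z+p^2$. Its
derivative gives $1=G_L'G_{L+1}+G_LG_{L+1}'\le2G_L'G_{L+1}$. Hence
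\[
G'\ge G_L'\ge\tfrac12(z+p^2)^{-1/2}.
\]

Since $S'=-(\Lambda+z)^{-1}S$, the quantity $\|d\Phi/dz\|^2$ is the variance of
$(\Lambda+z)^{-1}$ in the state $\Phi$. The spectrum of this operator lies between
$0$ and $(z+p^2)^{-1}$, so the variance is at most $\frac14(z+p^2)^{-2}$. Dividing
by $G'^2$ gives $\|d\Phi/d\rho\|^2\le(z+p^2)^{-1}$.

For $a>0$ one has $z(\rho)\ge-\gamma^2>-1$ and $\rho^2\le G_L^2\le z+(L+1)^2$. Thus
$z+p^2$ is at least $p^2-1$ and at least $\rho^2+2L+3$. Averaging shows that it is
also at least $(p^2+\rho^2)/2$. For both potentials~(\ref{D}), therefore,
\begin{equation}
\|\dot\Phi\|^2\le D\rho^2 .
\label{Pbound}
\end{equation}

Two upper bounds on $z(\rho)$ are needed as well. One has
$X(z)\le X(-\gamma^2)=G_L(-\gamma^2)\le L+1$. By~(\ref{ric}),
$z\le(\rho+L+1)^2-L(L+1)\le2\rho^2+(L+1)(L+2)$. This gives the first of the
inequalities
\begin{equation}
z+2\le2\rho^2+p^2,\qquad z-\rho^2\le2G_LX-L(L+1).
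\label{zbound}
\end{equation}
The second follows from~(\ref{ric}) and $\rho=G_L-X$.

\subsection*{Quadratic form of the Hamiltonian}

Let $\phi_b$ solve $\ddot\phi+z(\rho)\phi=0$ with the behaviour~(\ref{bc}). It has
no zeros at small $\rho$. The closed semibounded form of $h_b$ is
\begin{equation}
h_b[F]=\lim_{t_0\to-\infty}\left\{\int_{t_0}^\infty\big(|\dot F|^2-z|F|^2\big)dt
+\frac{\dot\phi_b}{\phi_b}|F|^2\Big|_{t_0}\right\}.
\label{hform}
\end{equation}
Indeed, the substitution $F=\phi_bg$ turns the contribution of small $\rho$ into
$\int\phi_b^2|\dot g|^2dt$. For $b\ne0$ it makes $\rho=0$ a regular endpoint, with
natural boundary condition~(\ref{bc}). The case $b=0$ is the Friedrichs
extension~\cite{NZ}. The Cauchy--Schwarz inequality for $g$ gives
$F=O(\rho^{-\gamma}|t|)$ as $\rho\to0$. With $\varrho=\min(\rho,1)$ and
$\gamma<\gamma'<1$, it also bounds $\int\varrho^{2\gamma'}|\dot F|^2dt$ by a
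multiple of the squared form norm.

The form of the three-body Hamiltonian is
\begin{equation}
Q_b[u]=h_b[F]+\int\big(\|\dot u\|^2-|\dot F|^2+\Lambda_\rho[\chi]\big)dt ,
\label{Q}
\end{equation}
where
\[
\|\dot u\|^2-|\dot F|^2=\|\dot\chi\|^2+\|\dot\Phi\|^2|F|^2
+2\operatorname{Re}\big(\bar F\langle\dot\Phi,\dot\chi\rangle
-\dot{\bar F}\langle\dot\Phi,\chi\rangle\big).
\]
Its Euler--Lagrange equations are the infinite system of HREs. The condition
$\chi\to0$ follows from $\chi,\dot\chi\in L^2(dt)$.

Without the terms containing $\dot\Phi$, the form~(\ref{Q}) is a direct sum of
closed semibounded forms. These terms have relative bound zero. To see this, note
first that $\|\dot\Phi\|\le C\varrho$. For $a>0$ this is~(\ref{Pbound}) with $D_2$.
For $a<0$ it holds because $\Phi$ is analytic in $\rho$, and in $1/\rho$ at
infinity. The terms without $\dot F$ are then controlled directly by the
Cauchy--Schwarz inequality. For the remaining term use~(\ref{gap}) and
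\[
2\varrho|\dot F|\,\|\chi\|\le\varepsilon\varrho^{2\gamma'}|\dot F|^2
+\varepsilon^{-1}\varrho^{2-2\gamma'}\|\chi\|^2,\qquad
\varrho^{2-2\gamma'}\le\varepsilon^2+C_\varepsilon\rho^2 .
\]
By the KLMN theorem~\cite{RS}, $Q_b$ defines a self-adjoint semibounded operator
$H_b$.

All forms with $b\ne0$ have the same domain, on which $c=\lim_{\rho\to0}F/F_-$
exists. Subtracting the boundary terms in~(\ref{hform}) gives
\begin{equation}
Q_b[u]-Q_{b'}[u]=W(\beta'-\beta)|c|^2 .
\label{diff}
\end{equation}
Here the Wronskian $W$ is $2\gamma$ for $\gamma>0$ and $1$ for $\gamma=0$. If $c=0$,
the Cauchy--Schwarz inequality gives $|F|^2=o(\phi_b\phi_0)$, and then
$Q_b[u]=Q_0[u]$.

\subsection*{Threshold solution for negative scattering length}

\subsubsection*{Difference equation}

By~(\ref{green}),
\[
\frac{1}{r(s)}=\sum_{j\ge1}\frac{d_j^2}{(p_j^2-\gamma^2)(p_j^2-s^2)},\qquad
r(\pm\gamma)=q .
\]
Each non-zero term has a positive real part in the strip
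$|\operatorname{Re}s|<p$. Hence $\log r$ is analytic there, and is
$O(\log(2+|s|))$ in closed substrips. The same holds for $\lambda$. Both functions
are even and are real on both axes.

For real $|x|<1/2$, a shift of the contour in~(\ref{rl}) gives
\[
\lambda(s+x)=\frac\pi2\int_{-\infty}^{\infty}
\frac{\log r(s+i\sigma)}{\cosh^2\pi(\sigma+ix)}\,d\sigma .
\]
Integration over $x$ yields
\begin{equation}
\int_{s-x}^{s+x}\lambda(s')\,ds'=\int_{-\infty}^{\infty}
\frac{\sin2\pi x\,\log r(s+i\sigma)}{\cosh2\pi\sigma+\cos2\pi x}\,d\sigma .
\label{kernel}
\end{equation}
For $0<x<1/2$ the kernel is positive and has total weight $2x$. It concentrates at
$\sigma=0$ as $x\to1/2$. Therefore $\int_{s-1/2}^{s+1/2}\lambda=\log r(s)$, that is,
$U(s)=r(s)U(s-1)$.

The function $U$ is analytic and non-zero for $|\operatorname{Re}s+1/2|<p$. It has
unit modulus on $\operatorname{Re}s=-1/2$, so it grows at most polynomially in
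closed substrips. Consequently $A(s)=\Gamma(\gamma-s)\Gamma(-\gamma-s)U(s)$ decays
exponentially along vertical lines, and it satisfies
\begin{equation}
A(s-1)=-G(-s^2)A(s).
\label{rec}
\end{equation}

The exponential decay allows one to differentiate~(\ref{ustar}) and to take the
contact limit under the integral sign. Each function $\rho^sS(-s^2)$ solves the
zero-energy equation away from the contacts. By~(\ref{rec}),
\[
\int A(s)\rho^s\,[G(-s^2)+\rho]\,ds
=-\int A(s-1)\rho^s\,ds+\int A(s)\rho^{s+1}ds=0,
\]
because $A$ has no poles in $-5/2\le\operatorname{Re}s\le-3/2$. This is
condition~(\ref{contact}) for $a=-1$, so $\ddot u_*=\Lambda_\rho u_*$. Since
$p\ge3$, the contour can be moved to $\operatorname{Re}s=-5/2$. Thus $u_*$ and its
$t$-derivatives are $O(\rho^{-5/2})$ at infinity.

\subsubsection*{Behaviour at the triple-collision point}

Move the contour to $\operatorname{Re}s=1$, or to $\operatorname{Re}s=1/2$ if
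$\gamma=0$. For $\gamma>0$ the poles crossed are $-\gamma$, $\gamma$, and
$1-\gamma$. For $\gamma=0$ there is one double pole at $s=0$. The contribution of
$s=-\gamma$ is parallel to $\Phi(0)$. This is true for $\gamma=0$ too, because
$S(-s^2)$ is even in $s$. Writing $u_*=F_*\Phi+\chi_*$, one finds
$\chi_*,\dot\chi_*=O(\rho^\varepsilon)$ for some $\varepsilon>0$.

Since $d\Phi/d\rho\perp\Phi$, it follows that
$F_*=\langle\Phi(0),u_*\rangle+O(\rho^{1+\varepsilon})$. By~(\ref{green}),
$\langle\Phi(0),S(-s^2)\rangle=\sqrt q/r(s)$. Up to a constant factor and an error
$o(\rho^\gamma)$, the function $F_*$ is thus minus the sum of the residues of
\[
\Gamma(\gamma-s)\Gamma(-\gamma-s)\,U(s-1)\,\rho^s
\]
at the poles crossed.

For $\gamma\ne0,1/2$ the poles are simple. Using $U(-\gamma)=qU(-\gamma-1)$, one
obtains
\[
\Gamma(2\gamma)U(-\gamma-1)\,F_-+\Gamma(-2\gamma)U(\gamma-1)\,\rho^\gamma .
\]
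This has the form~(\ref{bc}) with
\begin{equation}
\beta_c=\frac{\Gamma(1-2\gamma)}{\Gamma(1+2\gamma)}
\exp\int_{-\gamma-1/2}^{\gamma-1/2}\lambda(s)\,ds .
\label{betal}
\end{equation}
Split the integral at $s=1/2-\gamma$. The first part equals
$\log r(-\gamma)=\log q$. The second is~(\ref{kernel}) with $s=0$ and
$x=\gamma-1/2$. This gives Eq.~(\ref{betac}).

For $\gamma=0$, the expansion $\Gamma^2(-s)=s^{-2}(1+2\gamma_Cs+\dots)$ gives
\[
U(-1)\,[-\log\rho-2\gamma_C-\lambda(1/2)] .
\]
For $\gamma=1/2$ there is a simple pole at $s=-1/2$ and a double pole at $s=1/2$.
With $\Gamma(-x)\Gamma(-1-x)=-x^{-2}[1+(2\gamma_C-1)x+\dots]$ one obtains
\[
U(-3/2)\,\big\{\rho^{-1/2}+q\rho^{1/2}[\log\rho+2\gamma_C-1+\lambda(0)]\big\}.
\]
These two expressions give Eq.~(\ref{betas}).

\subsubsection*{Number and energy of the bound states}

Normalise $u_*$ by $\lim F_*/F_-=1$. Projecting $\ddot u_*=\Lambda_\rho u_*$ on
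$\Phi$ gives
\[
\ddot F_*+zF_*=\|\dot\Phi\|^2F_*+\langle\ddot\Phi,\chi_*\rangle
+2\langle\dot\Phi,\dot\chi_*\rangle=O(\rho^{1+\varepsilon}).
\]
So $F_*$ belongs to the operator domain of $h_{b_c}$. For any $u=F\Phi+\chi$ in the
form domain, integration by parts reduces $Q_{b_c}[u,u_*]$ to the boundary values
of
\[
\langle u,\dot u_*\rangle-\bar F\dot F_*
=\langle\chi,F_*\dot\Phi+\dot\chi_*\rangle-\bar F\langle\dot\Phi,\chi_*\rangle .
\]
These vanish at both ends, so $H_{b_c}u_*=0$. Write $u=v+cu_*$ with
$c=\lim F/F_-$. Then~(\ref{diff}) gives
\begin{equation}
Q_b[v+cu_*]=Q_0[v]+W(\beta_c-\beta)|c|^2 .
\label{split}
\end{equation}
For $a<0$ one has $-z(\rho)\ge\gamma^2$, and hence
$Q_0[v]\ge\gamma^2\int\|v\|^2dt\ge0$. The maximal dimension of a subspace on which
$Q_b<0$ is therefore one if $\beta>\beta_c$ and zero otherwise. The min--max
principle completes the proof of the phase diagram for $a<0$.

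Now let $\gamma>0$ and $\beta>\beta_c$. The integrals
$n_j=\int\rho^{2j}\|u_*\|^2dt$ are finite for $j=1,2$. Taking $u_*$ as a trial
function gives $E\le\mathcal E\equiv2\gamma(\beta_c-\beta)/n_1$. Completing the
square in $v$ gives
\[
Q_b[u]+\kappa^2\!\int\rho^2\|u\|^2dt\ge
|c|^2\big[n_1(\mathcal E+\kappa^2)-\kappa^4n_2/\gamma^2\big].
\]
Thus
\begin{equation}
-\kappa^2\le E\le\mathcal E\qquad\text{whenever}\qquad
\kappa^2+\mathcal E\ge\frac{\kappa^4n_2}{\gamma^2n_1}.
\label{twoside}
\end{equation}

Let $\gamma\to1$. The contour $\operatorname{Re}s=-1/2$ gives
$u_*=\rho^{-\gamma}\Phi(0)+O(\rho^{-1/2})$, and the contour
$\operatorname{Re}s=-5/2$ gives $u_*=O(\rho^{-5/2})$. Both estimates are uniform in
$\gamma\ge3/4$. Hence $n_1=(2-2\gamma)^{-1}+O(1)$ and $n_2=O(1)$.
By~(\ref{betal}),
\[
(2-2\gamma)\beta_c\to-\tfrac12r(-1)r(0)=-\frac{q}{2G(0)} .
\]
So $\beta>\beta_c$ eventually, $\mathcal E\to-q/G(0)$, and $n_2/n_1\to0$.
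Equation~(\ref{Er}) follows from~(\ref{twoside}).

\subsection*{Comparison with one hyper-radial equation}

Let $a>0$ and $E=-\kappa^2\le-1$. Trial functions with $\chi=0$, together
with~(\ref{Pbound}), give the left inequality in~(\ref{sandwich}).

For the right one put $\eta=D\rho^2/(p^2+\rho^2)$ and
$\zeta=\langle\dot\Phi,\chi\rangle$. Then
$\|\dot u\|\ge|\langle\Phi,\dot u\rangle|=|\dot F-\zeta|$. By~(\ref{gap})
and~(\ref{Pbound}),
\[
\Lambda_\rho[\chi]+\kappa^2\rho^2\|\chi\|^2\ge(p^2+\rho^2)\|\chi\|^2
\ge|\zeta|^2/\eta .
\]
The minimum of $|\dot F-\zeta|^2+|\zeta|^2/\eta$ over $\zeta$ is
$\theta^2|\dot F|^2$, where $\theta=(1+\eta)^{-1/2}$. Hence
\begin{equation}
(Q_b-E)[u]\ge(h_b-E)[F]-\int(1-\theta^2)|\dot F|^2dt .
\label{mass}
\end{equation}
All the upper channels are thereby replaced by a small change of the effective
mass.

Put $\tilde F=\theta F$ and use the identity
\[
\theta^2|\dot F|^2=|\dot{\tilde F}|^2+\frac{\ddot\theta}{\theta}|\tilde F|^2
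-\frac{d}{dt}\Big(\frac{\dot\theta}{\theta}|\tilde F|^2\Big).
\]
Since $\theta=1+O(\rho^2)$ and $\rho^2|F|^2\to0$, the substitution does not change
the boundary term in~(\ref{hform}) in the limit. The right side of~(\ref{mass})
becomes
\[
(h_b-E)[\tilde F]-\int\Big[\eta(z-\kappa^2\rho^2)
-\frac{\ddot\theta}{\theta}\Big]|\tilde F|^2dt .
\]
The function $\eta$ is proportional to $1+\tanh(t-\log p)$ for $D_1$ and to
$\cosh^{-2}(t-\log p)$ for $D_2$. In both cases $\ddot\eta\le4\eta$, so
$-\ddot\theta/\theta\le\ddot\eta/[2(1+\eta)]\le2\eta$. By~(\ref{zbound}) the square
bracket is at most
\[
\eta(z+2-\rho^2)\le\eta(p^2+\rho^2)=D\rho^2 .
\]
Therefore
\[
(Q_b-E)[u]\ge(h_b-D-E)[\tilde F].
\]
The linear map $u\mapsto\tilde F$ is injective on any subspace where the left side
is negative definite. The min--max principle gives the right inequality
in~(\ref{sandwich}).

\subsection*{Large angular momenta}

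Here $a>0$ and $\gamma$ is fixed. All error estimates are uniform in $b$ and in
$E\in[E_{\min},-1]$, except in the last subsection.

\subsubsection*{Effective potential}

Put $\pi/2-\omega=\Omega_\ell/\ell$, and let $\Omega_\ell$ range over $[1/4,1]$.
Put $z=\ell^2(k^2-1)-\gamma^2$, with $k$ in a small complex neighbourhood of a
bounded interval $[1,k_0]$. Stirling's formula gives
$\Gamma(x+3/4)/\Gamma(x+1/4)=\sqrt x\,[1+O(x^{-2})]$. By~(\ref{GL}),
$G_L/\ell=k+O(\ell^{-2})$.

On $0\le x\le\Omega_\ell$, the function $\psi(x)=\varphi(\pi/2-x/\ell)/\varphi(\pi/2)$
satisfies
\[
\psi''=[k^2+O(\ell^{-2})]\psi,\qquad\psi(0)=1,\qquad\psi'(0)=-k+O(\ell^{-2}).
\]
Hence $\psi=e^{-kx}+O(\ell^{-2})$ and
\[
G/\ell=k-e^{-\Omega_\ell k}/\Omega_\ell+O(\ell^{-2}).
\]
The condition $G(-\gamma^2)=0$ has a root $\Omega_\ell=\Omega+O(\ell^{-2})$. No
other mass ratio gives the same $\gamma$, because
$\partial_\omega\log X=w(\omega)-\cot\omega+\tan\omega>0$. Inverting the relation
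$G=\rho=\ell\xi$ gives
\begin{equation}
Z_\ell(\xi)\equiv\frac{z(\ell\xi)+\gamma^2}{\ell^2}=Z(\xi)+O(\ell^{-2}),\qquad
Z_\ell(0)=0 .
\label{Zl}
\end{equation}
This holds in a complex neighbourhood of any fixed interval $[0,\xi_0]$, and hence
also for the derivatives. From~(\ref{Z}),
\begin{equation}
Z=\frac{2\xi}{1+\Omega}-\epsilon\,\xi^2+O(\xi^3),
\label{Zexp}
\end{equation}
with $\epsilon$ as in~(\ref{coulomb}). In particular, $|q|$ is of order $\ell$.
By~(\ref{ric}), (\ref{zbound}), and $G_L\ge\rho$, one can choose $\xi_0$
independently of $L$ so that $z-\rho^2+2<0$ for $\xi\ge\xi_0$.

The turning point $\xi_E$ is unique and simple. The ratio $Z/\xi^2$ is infinite at
$\xi=0$ and is below unity for large $\xi$. It suffices to show that its derivative
is negative wherever $Z\ge\xi^2$. With $x=k-1$, negativity means
\[
e^{\Omega x}<k+\Omega(k^2-1).
\]
For $0<x\le3/2$ this follows from $e^{\Omega x}\le1+\Omega x+\Omega^2x^2$. For
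$x>3/2$, note that $Z\ge\xi^2$ is equivalent to $k\ge\cosh\Omega x$. Then
$e^{\Omega x}\le k+\sqrt{k^2-1}<k+\Omega(k^2-1)$.

\subsubsection*{Counting the levels}

By~(\ref{sandwich}) it is enough to prove~(\ref{rule}) for $h_b\pm D_2$. The
corresponding equations are
\begin{equation}
\ddot F+\big[\ell^2(Z_\ell+E\xi^2)-\gamma^2\mp D_2\rho^2\big]F=0 .
\label{ode}
\end{equation}
Define
\[
y(\xi)=\ell\int_0^\xi\sqrt{Z_\ell(\xi')+E\xi'^2}\,\frac{d\xi'}{\xi'} .
\]
By~(\ref{Zl}), its value at the turning point is
$y_E=\pi\ell I(E)+O(\ell^{-1})$. Three regions are considered in turn.

For $|q|\rho\le1$ the bracket in~(\ref{ode}) is $|q|\rho-\gamma^2+O(\rho^2)$.
Without the last term, the solution satisfying~(\ref{bc}) is
\[
\cos\delta\,J_{2\gamma}\big(2\sqrt{|q|\rho}\big)
-\sin\delta\,Y_{2\gamma}\big(2\sqrt{|q|\rho}\big).
\]
The small-argument expansions of the Bessel functions show that $\delta$ is given
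by~(\ref{delta}). Since $\gamma<1$, the Volterra iteration from $\rho=0$ converges
and preserves~(\ref{bc}). It changes $F$ and $\dot F$ at $|q|\rho=1$ by
$O(\ell^{-2})$.

Next let $1/|q|\le\rho\le\ell\xi_E/2$. Here
$y=2\sqrt{|q|\rho}\,[1+O(\xi)]$, and the factor in brackets is analytic in $\xi$.
The Liouville transformation $\mathcal F=\dot y^{1/2}F$ gives
\[
\frac{d^2\mathcal F}{dy^2}
+\left[1-\frac{4\gamma^2-1/4+O(\xi)}{y^2}\right]\mathcal F=0 .
\]
This is Bessel's equation with a perturbation $O(\xi/y^2)=O(\ell^{-2})$, acting on
an interval of length $O(\ell)$. At $\xi=\xi_E/2$ the Pr\"ufer phase of
$\mathcal F$ is therefore
\[
y-\pi\gamma+\pi/4+\delta+O(\ell^{-1}).
\]
Its branch is fixed for $b=0$ by the zeros of $J_{2\gamma}$. It is fixed for other
$b$ by continuity, since the phase grows by $\pi$ as $\beta$ runs from $-\infty$ to
$+\infty$.

Finally, the bracket in~(\ref{ode}) is negative for $\xi\ge\xi_0$. The solution
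recessive at infinity has no zeros there, and its logarithmic derivative at $\xi_0$
is non-positive. The uniform Airy approximation for a simple turning
point~\cite{Olver} applies on $[\xi_E/2,\xi_0]$, and the admixture of the second
Airy solution is exponentially small. The phase of this solution at $\xi_E/2$,
counted from the right, is $y_E-y+\pi/4+O(\ell^{-1})$.

The sum of the two phases is $\pi\nu+O(\ell^{-1})$. By Sturm's oscillation theorem,
the number of levels below $E$ is the number of positive multiples of $\pi$ below
this sum. For $b\ne0$ the theorem applies after the substitution that makes
$\rho=0$ a regular endpoint. This proves~(\ref{rule}).

\subsubsection*{Deep levels}

Fix $\gamma$, $\delta$, and $n$. By scaling, $E_n^C/q^2$ does not depend on $L$,
and the Coulomb eigenfunction is a fixed, exponentially decaying function of
$|q|\rho$. Neighbouring Coulomb levels are thus separated by distances of order
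$\ell^2$.

The operator $h_b$ differs from the Coulomb operator by the potential
$-(z+\gamma^2-|q|\rho)/\rho^2$. By~(\ref{zbound}), (\ref{Zl}), and~(\ref{Zexp}),
this potential is bounded uniformly in $L$ and equals
$\epsilon+O(\ell^{-2})+O(\rho/\ell)$. Boundedness gives $e_j=E_j^C+O(1)$ for each
fixed $j$. The root-mean-square value of $\rho$ in the Coulomb state is
$O(1/\ell)$. This state therefore satisfies the eigenvalue equation of $h_b$ at
energy $E_n^C+\epsilon$ with a remainder of norm $O(\ell^{-2})$. Some level of
$h_b$ lies within $O(\ell^{-2})$ of that energy, and the level spacing shows that it
is $e_n$. Equation~(\ref{coulomb}) now follows from~(\ref{levels}).

\end{document}
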